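\documentclass[10pt,a4paper,oneside,notitlepage]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Pro}[Theo]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Theo]{Remark}

\title{Intermediate Galois closures and divisibility of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an algebra of rank $n$ over a ring $R$. Answering a question of
Manjul Bhargava and Matthew Satriano, Alberto Gioia attached to every finite set
$S$ an intermediate Galois closure $A^{(S)}$, and proved a formula for the
closure of a product of algebras. We give short proofs of the existence of
$A^{(S)}$ and of the product formula, in full generality. The condition defining
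$A^{(S)}$ is a divisibility of norms, and in this form it passes from a product
to a factor by setting the other coordinates equal to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a monic separable polynomial of degree $n$ over a field $K$, with
Galois group $S_n$. Adjoining its roots one after another gives a tower
$K=K_0\subseteq K_1\subseteq\cdots\subseteq K_n$, which ends with the Galois
closure of $K[X]/(f)$.

Manjul Bhargava and Matthew Satriano \cite{BS} introduced an analogue $G(A/R)$
of $K_n$ for any algebra $A$ of rank $n$ over a ring $R$, and asked for
analogues of the other $K_i$. These were supplied by Alberto Gioia \cite{Gioia}.
His main results are that the \emph{$S$-closure} $A^{(S)}$, defined by a
universal property, exists for every finite set $S$
\cite[Proposition 3.7]{Gioia}, and that it satisfies the product formula
\cite[Theorem 4.4]{Gioia}
\[
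(A_1\times\cdots\times A_m)^{(S)}\;\cong
\prod_{F\colon S\to\{1,\ldots,m\}}\;\bigotimes_{i=1}^m A_i^{(F^{-1}(i))}.
\]
His construction uses the symmetric algebra of the dual of $A$ and the linear
forms on it. His proof of the formula separates the factors with a B\'ezout
identity, checks the universal property for connected targets, deduces the case
of a finitely generated base by a noetherian argument, and finally descends the
general case to that one.

Here we prove both results from the elementary properties of determinants and
tensor products. The universal property concerns maps $\beta_s\colon A\to B$,
and we observe that it asks exactly for
\[
\prod_{s\in S}\beta_s(a)\ \Big|\ N_A(a)
\]
after every base change, where $N_A$ is the norm. For a product of algebras,
putting $a=(1,\ldots,a_i,\ldots,1)$ isolates the $i$-th factor. No reduction on
$R$ or $B$ is needed, and there are no cases to distinguish according to the
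ranks.

Several ingredients come from earlier work. For $\#S=n$ the maps $\beta_s$ are
the full sets of sections of Nicholas Katz and Barry Mazur
\cite[\S\S1.8--1.9]{KM}. They pass between characteristic polynomials and norms
by means of the element $X-a$, treat disjoint unions, and test their condition
on a generic element. Our construction is Gioia's, with the generic element
written on a generating set instead of intrinsically. Splitting a tensor power
and an ideal of it along the maps $F$ is the first step in the proof of the
product formula for $\#S=n$ by Wei Ho and Matthew Satriano
\cite[Theorem 2.26]{HS}. They go on to compute with relations coming from a
basis of $A$. For $\#S<n$ even the relations coming from all elements of $A$ can
be too few \cite[Example 7.3]{Gioia}.

Daniel Ferrand \cite[\S4.1]{Ferrand} studies algebras over which the norm
factors universally into polynomial laws. As explained in
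\cite[Section 5]{Gioia}, these include the $S$-closures and satisfy a more
general product formula \cite[Lemme 4.1.1]{Ferrand}. That route requires
constructing Ferrand's algebras, proving his formula, and showing that the
cofactor of $\prod_s\beta_s$ in the norm is a uniquely determined multiplicative
polynomial law. The simplification made here is to record only the divisibility,
so that the cofactor never has to be studied.

Section \ref{sec-prelim} fixes notation. In Section \ref{sec-closures} we prove
existence and the criterion in terms of norms, and in Section \ref{sec-product}
the product formula. Those proofs do not use the last two sections, where the
same criterion shows that the $S$-closures recover $G(A/R)$ (Section
\ref{sec-galois}) and the fields $K_i$ (Section \ref{sec-monogenic}).

\section{Preliminaries}\label{sec-prelim}

Rings and algebras are commutative and unital. We fix a ring $R$. Tensor
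products are over $R$, and maps between algebras are $R$-algebra homomorphisms
unless we say otherwise. Given an $R$-algebra $R'$ we write $A'=A\otimes R'$,
and we keep the name $\beta$ for the base change $A'\to B'$ of a map
$\beta\colon A\to B$.

An $R$-algebra $A$ has \emph{rank $n$} if it is a finitely generated projective
$R$-module of constant rank $n\geq0$. The \emph{norm} $N_A(a)\in R'$ of
$a\in A'$ is the determinant of multiplication by $a$ on the $R'$-module $A'$.
As one sees locally, with matrices, the norm is multiplicative, sends $1$ to
$1$, and commutes with all maps $R'\to R''$. If $A=A_1\times\cdots\times A_m$
with $A_i$ of rank $n_i$, the matrices are block diagonal, so
\begin{equation}\label{eq-norm-product}
N_A(a_1,\ldots,a_m)=N_{A_1}(a_1)\cdots N_{A_m}(a_m).
\end{equation}
The \emph{characteristic polynomial} of $a\in A'$ is
$P_a(X)=N_A(X-a)\in R'[X]$, the norm of the element $X-a$ of $A\otimes R'[X]$.
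It is monic of degree $n$.

For a finite set $S$, let $A^{\otimes S}$ be the tensor product of copies of $A$
indexed by $S$, with its natural maps $\varepsilon_s\colon A\to A^{\otimes S}$;
for empty $S$ it is $R$. Maps $\varphi\colon A^{\otimes S}\to B$ correspond
bijectively to families $(\beta_s\colon A\to B)_{s\in S}$, by
$\beta_s=\varphi\circ\varepsilon_s$.

\section{\texorpdfstring{$S$-closures}{S-closures}}\label{sec-closures}

Throughout this section $A$ is an $R$-algebra of rank $n$ and $S$ is a finite
set. The following is \cite[Definition 3.1]{Gioia}, with a name given to the
condition in it.

\begin{Def}\label{def-closure}
A family $(\beta_s\colon A\to B)_{s\in S}$ is \emph{admissible} if, for every
$R$-algebra $R'$ and every $a\in A'$,
\begin{equation}\label{eq-admissible}
\prod_{s\in S}\big(X-\beta_s(a)\big)\ \Big|\ P_a(X)\quad\text{in }B'[X].
\end{equation}
An \emph{$S$-closure} of $A$ is an $R$-algebra $A^{(S)}$ with an admissible
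family $(\alpha_s\colon A\to A^{(S)})_{s}$, such that every admissible family
$(\beta_s\colon A\to B)_s$ equals $(\varphi\circ\alpha_s)_s$ for exactly one map
$\varphi\colon A^{(S)}\to B$.
\end{Def}

An $S$-closure is unique up to a unique isomorphism respecting the $\alpha_s$.
We write $A^{(k)}$ when $S=\{1,\ldots,k\}$.

\begin{Theo}[Existence]\label{theo-existence}
There is an ideal $J=J(A,S)$ of $A^{\otimes S}$ such that a map
$\varphi\colon A^{\otimes S}\to B$ vanishes on $J$ if and only if the family
$(\varphi\circ\varepsilon_s)_s$ is admissible. Hence $A^{\otimes S}/J$, with the
maps induced by the $\varepsilon_s$, is an $S$-closure of $A$.
\end{Theo}
\begin{proof}
Let $e_1,\ldots,e_r$ generate the $R$-module $A$, let $T=(T_1,\ldots,T_r)$ be
variables, and put $\gamma=\sum_k e_kT_k\in A[T]$. Divide $P_\gamma(X)$ by the
monic polynomial $\prod_s(X-\varepsilon_s(\gamma))$. The remainder is a
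polynomial in $T_1,\ldots,T_r,X$ over $A^{\otimes S}$; let $J$ be generated by
its coefficients.

Division by a monic polynomial commutes with ring homomorphisms. So
$\varphi(J)=0$ if and only if \eqref{eq-admissible} holds for
$\beta_s=\varphi\circ\varepsilon_s$ in the single case $R'=R[T]$, $a=\gamma$.
This case implies all the others: any $a\in A'$ can be written as
$\sum_k e_k\otimes t_k$, and the map $R[T]\to R'$ with $T_k\mapsto t_k$
specializes $\gamma$ to $a$.
\end{proof}

\begin{Lem}[Norm criterion]\label{lem-norm}
A family $(\beta_s\colon A\to B)_{s\in S}$ is admissible if and only if, for
every $R$-algebra $R'$ and every $a\in A'$,
\begin{equation}\label{eq-norm}
\prod_{s\in S}\beta_s(a)\ \Big|\ N_A(a)\quad\text{in }B'.
\end{equation}
\end{Lem}
\begin{proof}
Setting $X=0$ in \eqref{eq-admissible} for the element $-a$ gives
\eqref{eq-norm}. Conversely, \eqref{eq-admissible} is \eqref{eq-norm} for the
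$R$-algebra $R'[X]$ and the element $X-a$.
\end{proof}

\begin{Rem}\label{rem-basic}
The $e_k\otimes1$ generate $A'$ over $R'$, and the remainder formed with them is
the image of the one formed with the $e_k$. Thus the $S$-closure of $A'$ over
$R'$ is $A^{(S)}\otimes R'$. Also $A^{(S)}=0$ when $\#S>n$, because over a
non-zero ring a monic polynomial has no monic divisor of larger degree.
\end{Rem}

\section{The product formula}\label{sec-product}

Let $A_1,\ldots,A_m$ be $R$-algebras of ranks $n_1,\ldots,n_m$, let $A$ be their
product, with projections $\pi_i\colon A\to A_i$, and let $S$ be a finite set.
Denote by $\mathscr F$ the set of maps $S\to\{1,\ldots,m\}$. For
$F\in\mathscr F$ we put
\[
S_i=F^{-1}(i),\qquad A^{(F)}=\bigotimes_{i=1}^m A_i^{(S_i)},
\]
and we write $\alpha_{s,i}\colon A_i\to A_i^{(S_i)}$, with $s\in S_i$, for the
universal family of $A_i$.

\begin{Theo}[Product formula]\label{theo-product}
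The algebra $C=\prod_{F\in\mathscr F}A^{(F)}$ is an $S$-closure of $A$, with the
maps $\delta_s\colon A\to C$ whose $F$-component is
\[
(a_1,\ldots,a_m)\mapsto
1\otimes\cdots\otimes\alpha_{s,i}(a_i)\otimes\cdots\otimes1,\qquad i=F(s).
\]
\end{Theo}

The proof needs one lemma.

\begin{Lem}\label{lem-factors}
Let $F\in\mathscr F$, and let $\beta_s\colon A_{F(s)}\to B$ be a map for each
$s\in S$. Then $(\beta_s\circ\pi_{F(s)})_{s\in S}$ is admissible for $A$ if and
only if $(\beta_s)_{s\in S_i}$ is admissible for $A_i$ for every $i$.
\end{Lem}
\begin{proof}
By Lemma \ref{lem-norm} and \eqref{eq-norm-product}, the two conditions say,
respectively, that for all $R'$ and all $(a_1,\ldots,a_m)\in A'$ we have in $B'$
\[
\prod_{i=1}^m\prod_{s\in S_i}\beta_s(a_i)\ \Big|\ \prod_{i=1}^m N_{A_i}(a_i),
\qquad\text{and}\qquad
\prod_{s\in S_i}\beta_s(a_i)\ \Big|\ N_{A_i}(a_i)\ \text{ for every }i.
\]
The second gives the first by multiplication. The first gives the second by
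taking $a_j=1$ for all $j\neq i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-product}]
Tensor products distribute over finite products, so
\[
A^{\otimes S}=\prod_{F\in\mathscr F}E_F,\qquad
E_F=\bigotimes_{s\in S}A_{F(s)}=\bigotimes_{i=1}^m A_i^{\otimes S_i},
\]
and the $F$-component of $\varepsilon_s(a)$ is $a_{F(s)}$ in the place $s$. Like
any ideal in a finite product of rings, $J(A,S)$ is a product of ideals
$J_F\subseteq E_F$. Let $K_F\subseteq E_F$ be the ideal generated by the images
of the $J(A_i,S_i)$, so that $E_F/K_F=A^{(F)}$.

A map $E_F\to B$ is given by maps $\beta_s\colon A_{F(s)}\to B$ for $s\in S$. By
Theorem \ref{theo-existence}, it vanishes on $J_F$ exactly when the first
condition of Lemma \ref{lem-factors} holds, and on $K_F$ exactly when the second
holds. Applying this to the quotient maps by $J_F$ and by $K_F$, we get
$J_F=K_F$. Therefore
\[
A^{(S)}=\prod_{F\in\mathscr F}E_F/J_F=\prod_{F\in\mathscr F}A^{(F)}=C,
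\]
and the map $A\to C$ induced by $\varepsilon_s$ is $\delta_s$.
\end{proof}

Together with Proposition \ref{pro-galois} below, the following special case is
\cite[Theorem 6]{BS}.

\begin{Cor}
For $n=n_1+\cdots+n_m$, the algebra $A^{(n)}$ is a product of
$n!/(n_1!\cdots n_m!)$ copies of $\bigotimes_i A_i^{(n_i)}$.
\end{Cor}
\begin{proof}
By Remark \ref{rem-basic} we may discard every $F$ with $\#S_i>n_i$ for some
$i$. Since $\#S=n$, the remaining maps are those with $\#S_i=n_i$ for all $i$.
\end{proof}

\section{The Galois closure}\label{sec-galois}

Let $A$ have rank $n$. The algebra $G(A/R)$ of \cite{BS} is $A^{\otimes n}/I$,
where $I$ is generated by the coefficients of
$P_a(X)-\prod_i(X-\varepsilon_i(a))$ for $a\in A$. No base change appears in
this definition, and Gioia identifies $G(A/R)$ with $A^{(n)}$ by quoting the
base change theorem \cite[Theorem 1]{BS}. For completeness we give a direct
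argument. It is a variant of the factorization of power series in
\cite[Lemma 11]{BS}, which is credited there to Bart de Smit. Another proof of
the base change theorem was given by Owen Biesel \cite[\S3.3]{Biesel}.

\begin{Pro}\label{pro-galois}
The quotients $G(A/R)$ and $A^{(n)}$ of $A^{\otimes n}$ coincide.
\end{Pro}
\begin{proof}
For $\#S=n$ the two sides of \eqref{eq-admissible} are monic of the same degree,
so the divisibility is an equality. Hence $I\subseteq J$. It remains to see that
the natural maps $\beta_i\colon A\to B=G(A/R)$ form an admissible family.

Put $D(u)=\prod_i\beta_i(u)$, take $\gamma\in A[T]$ as in the proof of Theorem
\ref{theo-existence}, and regard $N_A$ and $D$ as multiplicative functions
$A[T]\to B[T]$. For $a\in A$ we have
\[
N_A(1+aY)=Y^nP_{-a}(1/Y)=D(1+aY)\quad\text{in }B[Y].
\]
So $N_A(v)=D(v)$ whenever $v$ is a finite product of elements $1+a\mu$, with
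$a\in A$ and $\mu$ a monomial in $T$.

For each $k\geq1$ some such $v$ is congruent to $1+\gamma$ modulo $(T)^k$.
Indeed, $v=1$ works for $k=1$. If $v$ works for $k$, write
$1+\gamma-v\equiv\sum_{\deg\mu=k}a_\mu\mu$ modulo $(T)^{k+1}$; then
$v\prod_\mu(1+a_\mu\mu)$ works for $k+1$. Since $N_A$ and $D$ commute with
reduction modulo $(T)^k$, the polynomials $N_A(1+\gamma)$ and $D(1+\gamma)$
agree modulo every $(T)^k$, and so are equal. Specializing $\gamma$ to $a-1$
gives $N_A(a)=D(a)$ for all $R'$ and all $a\in A'$, and Lemma \ref{lem-norm}
applies.
\end{proof}

\section{Monogenic algebras}\label{sec-monogenic}

Let $f\in R[X]$ be monic of degree $n$, and let $A=R[x]/(f(x))$. The closures of
$A$ are determined in \cite[Section 6]{Gioia} using symmetric functions and
Jordan forms. With the norm criterion, the classical multiplicativity of the
resultant is enough; compare \cite[\S1.10]{KM} for $\#S=n$.

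\begin{Lem}\label{lem-monogenic}
Let $(\beta_s\colon A\to B)_{s\in S}$ be a family, and put $b_s=\beta_s(x)$. The
family is admissible if and only if $\prod_s(X-b_s)$ divides $f$ in $B[X]$.
\end{Lem}
\begin{proof}
The condition is necessary because $P_x=f$. Conversely, suppose
$f=q\prod_s(X-b_s)$, with $q\in B[X]$ necessarily monic. Let $a\in A'$, and
write $a=g(x)$ with $g\in R'[X]$. For monic $h\in B'[X]$ let $d(h)\in B'$ be the
determinant of multiplication by $g$ on $B'[X]/(h)$. For $b\in B'$, the exact
sequence of free $B'$-modules
\[
0\longrightarrow B'[X]/(h)\xrightarrow{\,X-b\,}B'[X]/((X-b)h)
\longrightarrow B'[X]/(X-b)\longrightarrow0
\]
shows that $d((X-b)h)=g(b)\,d(h)$. Hence
$N_A(a)=d(f)=d(q)\prod_s\beta_s(a)$ in $B'$, and Lemma \ref{lem-norm} applies.
\end{proof}

Starting from $R_0=R$ and $f_0=f$, define for $0\leq i<n$ a ring $R_{i+1}$ and a
monic polynomial $f_{i+1}\in R_{i+1}[X]$ by
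\[
R_{i+1}=R_i[x_{i+1}]/(f_i(x_{i+1})),\qquad f_i=(X-x_{i+1})f_{i+1}.
\]
For the polynomial $f$ of the introduction, the $R_i$ are the fields $K_i$. We
recover \cite[Theorem 6.7]{Gioia}.

\begin{Theo}
For $0\leq k\leq n$, the algebra $R_k$ with the maps $x\mapsto x_i$, for
$i=1,\ldots,k$, is the closure $A^{(k)}$.
\end{Theo}
\begin{proof}
Maps $A\to B$ correspond to roots of $f$ in $B$. So by Lemma \ref{lem-monogenic}
it suffices to show that $\psi\mapsto(\psi(x_i))_i$ is a bijection from the maps
$R_k\to B$ to the tuples $(b_1,\ldots,b_k)$ in $B$ for which $\prod_i(X-b_i)$
divides $f$. This is clear for $k=0$. Suppose it holds for some $k<n$, and let
$\psi$ correspond to $(b_1,\ldots,b_k)$, so that
$f=\psi(f_k)\prod_{i\leq k}(X-b_i)$. Monic factors can be cancelled, so
$\prod_{i\leq k+1}(X-b_i)$ divides $f$ if and only if $b_{k+1}$ is a root of
$\psi(f_k)$. These roots correspond to the extensions of $\psi$ to $R_{k+1}$.
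\end{proof}

\end{document}
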